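\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\cH{\mathcal H}
\newcommand\Op{O_{\mathrm p}}
\newcommand\op{o_{\mathrm p}}
\newcommand\eps{\varepsilon}
\newcommand\gU{\Upsilon}

\title{The longest tight path in a random hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the length of the longest $j$-tight path in the binomial random
$k$-uniform hypergraph, for all $2\le j<k$, below, at and above the threshold
where it becomes linear. Earlier bounds differed by a factor $2$ just above the
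threshold and did not cover the critical window.

For a fixed non-critical density below the Hamiltonicity threshold, we find the
length up to a bounded error. In the supercritical case we do the same for the
longest cycle. The critical window has relative width $\sqrt{(\log n)/n}$, and
throughout the near-critical range the length has a Gumbel limit law.

The proofs combine an estimate for overlapping paths with a comparison to trees in which, as in Jacquet
and Janson's analysis of random digraphs, geometric outdegrees make the depth of
a depth-first search a Markov chain.
\end{abstract}

\maketitle

\section{Introduction}

The problem studied here comes from the work of Cooley, Garbe, Hng, Kang,
Sanhueza-Matamala and Zalla \cite{CG} on long paths in random hypergraphs.
Fix integers $2\le j<k$ and put $s:=k-j$. A \emph{$j$-tight path} of length
$\ell$, or simply a \emph{path}, has distinct vertices $x_1,\dots,x_{s\ell+j}$
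and the edges
\[
e_i=\{x_{s(i-1)+1},\dots,x_{s(i-1)+k}\},\qquad 1\le i\le\ell .
\]
Thus consecutive edges share $j$ vertices, and $j=k-1$ gives the usual tight
path. Let $\cH$ be the random hypergraph on $n$ vertices in which each $k$-set
is an edge with probability $p$, independently. Let $L$ be the length of its
longest path.

Write $k=qs+a$ with integers $q\ge1$ and $1\le a\le s$, and put
\begin{equation}\label{p}
p=cw/n^{s},\qquad w:=a!\,(s-a)! .
\end{equation}
The phase transition occurs at $c=1$. For $\eps\to0$ with $\eps^3n\to\infty$,
it is shown in \cite{CG} that with high probability
\begin{align}
(1-o(1))\frac{\eps n}{s^2}&\le L\le(1+o(1))\frac{2\eps n}{s^2},
&&c=1+\eps,\label{old+}\\
(1-o(1))\frac{\log(\eps^3n^j)}{\eps}&\le L\le(1+o(1))\frac{\log(n^j)}{\eps},
&&c=1-\eps.\label{old-}
\end{align}
The upper bounds are first moment bounds, and the lower bound in \eqref{old+}
comes from a depth-first search (DFS). For fixed $c>1$, Cooley \cite{Cooley}
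obtained paths and cycles of length $(1-c^{-1/s}-o(1))n/s$. To our knowledge
these are the best previous bounds. They leave open the constant in
\eqref{old+}, the gap in \eqref{old-}, and the behaviour between the two ranges.

We settle all three questions. The upper bound is correct in \eqref{old+}, and
the lower bound is correct in \eqref{old-}. These two formulas hold as long as
$\eps\gg\sqrt{(\log n)/n}$, and we find the function that interpolates between
them. For example, at $c=1$,
\[
L=(1+\op(1))\,s^{-1}\sqrt{(2j-3)\,n\log n},
\]
whereas the first moment bound has $2j$ in place of $2j-3$. Whenever $c\to1$,
the fluctuations of $L$ are asymptotically Gumbel. For fixed $c\ne1$ with
$c<e^s$, we give $L$ explicitly up to an error that is bounded in probability.

DFS in a random digraph was analysed by Jacquet and
Janson \cite{JJ}. They use the lack of memory of geometric outdegrees to turn
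the depth into a Markov chain, whose drift depends on the number of vertices
used so far. We consider the search through all extensions of a path.
Here the outdegrees are binomial, and different branches may use the same edge,
but the search can be compared with a geometric one. The comparison shows that
the longest paths occur in clumps and gives the correction to the first moment.
To prove that this prediction is attained we need a second ingredient, an
estimate for pairs of overlapping paths.

\begin{remark}
Second moment estimates for spanning cycles were given by Dudek and Frieze
\cite{DF} and by Narayanan and Schacht \cite{NS}, who showed that $c=e^s$ is the
sharp threshold for a $j$-tight Hamilton cycle. Our overlap estimate belongs to
this line of work. For $j=2$ we also condition on the numbers of short paths.
This method goes back to \cite{RW,J94}, and Chin \cite{Chin} used it for
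Hamilton cycles with $j=2$.
\end{remark}

\begin{remark}
The factor $\eps^3$ and the Gumbel law are familiar from {\L}uczak's theorem on
the diameter of a barely subcritical random graph \cite{Luczak}. In our setting
the Gumbel law persists at and above the threshold. The reason is that a longest
path uses so many vertices that the search at its ends is always subcritical.
\end{remark}

Section~\ref{Sdepth} contains the depth analysis and the main result,
Theorem~\ref{Tmain}, followed by explicit formulas. The limit law is proved in
Section~\ref{Sgumbel}, and cycles are treated in Section~\ref{Scycle}.
Section~\ref{Slast} explains why a search that never reuses an edge misses the
factor $2$.

\subsection{Some notation}
Throughout, $c=c(n)$ stays in a compact subset of $(0,e^s)$, and $n$ is large.
Positive constants that depend only on $k$, $j$ and this compact set are denoted
by $C$ and $\gamma$; they may change from line to line.

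We write $(n)_r:=n(n-1)\cdots(n-r+1)$ and $x^+:=\max(x,0)$. The notation
$X_n=\Op(a_n)$ means that $X_n/a_n$ is tight, and $X_n=\op(a_n)$ means that
$X_n/a_n\to0$ in probability. A hypergraph $F$ is identified with its edge set;
it has $|F|$ edges, which cover $v(F)$ vertices. The indicator of $e\in\cH$ is
$I_e$. For Harris's inequality (increasing functions of independent variables
are positively correlated) and for the method of cumulants, see \cite{JLR}.

\section{Depth analysis of the search for a path}\label{Sdepth}

\subsection{The search tree}
Cut the vertex sequence of a path of length $\ell$ into consecutive blocks
$A_1,B_1,A_2,\dots,B_{\ell+q-1},A_{\ell+q}$ with $|A_i|=a$ and $|B_i|=s-a$.
Then $e_i=A_i\cup B_i\cup\dots\cup A_{i+q}$, and
\begin{equation}\label{meet}
|e_i\cap e_h|=(k-s|i-h|)^+ .
\end{equation}
Hence the order of the edges is determined up to reversal, and a path contained
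in another path consists of consecutive edges of it.

Call two vertices \emph{twins} if they lie in the same edges. For $\ell\ge k$,
the classes of twins are $q$ sets of size $s$ at each end, and the non-empty
blocks among $A_{q+1},B_{q+1},\dots,A_\ell$. The path therefore has $zw^\ell$
automorphisms, where
\begin{equation}\label{z}
z:=\frac{2\,(s!)^{2q}}{w^q\,(s-a)!}.
\end{equation}
For $j=k-1$ we have $z=2$. Let $X_\ell$ be the number of paths of length $\ell$
in $\cH$, and define, for $0\le i\le(n-j)/s$,
\begin{equation}\label{nu}
\nu_i:=(n)_{si+j}\Bigl(\frac{c}{n^s}\Bigr)^i,\qquad
m_i:=\frac{c\,(n-si-j)_s}{n^s}.
\end{equation}
Then $\nu_{i+1}=m_i\nu_i$, and $\mu_\ell:=\E X_\ell=\nu_\ell/z$ for $\ell\ge k$.

By symmetry, all oriented paths of length $t\ge k$ in the complete hypergraph
have the same number $D_t$ of extensions by one edge to the right. Counting
oriented paths of lengths $t$ and $t+1$ gives
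\[
D_t=(n-st-j)_s/w,\qquad D_t\,p=m_t .
\]
The repeated extensions of such a path $T$ form its \emph{right search tree}.
A node at depth $i$ has $D_{t+i}\le D_t$ children, and each arc is labelled by
the $k$-set that it adds. The \emph{left search tree} is defined in the same
way. An exhaustive DFS follows the arcs whose labels belong to $\cH$.

\subsection{Depth Markov chain}
We first let the outdegrees be independent and geometric. The chain in the next lemma
resembles that of \cite{JJ}; for trees, the resulting correspondence with a random
walk goes back to Harris \cite{Harris}.

\begin{lemma}\label{Lchain}
Suppose that the nodes of a rooted tree have independent outdegrees, geometric
on $\{0,1,\dots\}$ with mean $\lambda_i>0$ at depth $i$. Then the tree reaches
depth $h$ with probability
\begin{equation}\label{ruin}
\Bigl(\sum_{i=0}^h\frac1{\lambda_0\cdots\lambda_{i-1}}\Bigr)^{-1}.
\end{equation}
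\end{lemma}

\begin{proof}
Run a DFS, and at each visit to a node reveal only whether it has one more
child. By lack of memory, at depth $i$ the answer is yes with probability
$\lambda_i/(1+\lambda_i)$, whatever has happened before. So the depth is a
Markov chain with steps $\pm1$, started at $0$ and stopped at $-1$. The function
$h\mapsto\sum_{i=0}^h(\lambda_0\cdots\lambda_{i-1})^{-1}$ is harmonic for this
chain, and equals $0$ at $-1$ and $1$ at $0$. Optional stopping gives
\eqref{ruin}.
\end{proof}

Next, open each arc of the complete $D$-ary tree with probability $p$,
independently. Let $y_h$ be the probability that an open branch from the root
reaches depth $h$. We compare this with the geometric case through generating
functions, in the manner of Agresti \cite{Agresti}.

\begin{lemma}\label{Ltree}
Let $D\ge2$ and $m:=Dp<1$. Then, for all $h\ge0$, we have $y_{h+1}\le my_h$ and
\begin{gather}
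y_h\le\frac{2D}{D-1}\cdot\frac{(1-m)m^h}{1-m^{h+1}}\le\frac4{h+1},\label{yup}\\
\frac{m^h}{y_h}\le1+\frac1{2(1-m)}+\frac13\log\frac1{1-m}.\label{ylow}
\end{gather}
\end{lemma}

\begin{proof}
We have $y_{h+1}=1-(1-py_h)^D\le my_h$. On $[0,1]$, the derivative of
$(1-x)^D(1+(D-1)x/2)$ is
\[
-\tfrac{D+1}2(1-x)^{D-1}\bigl(1+(D-1)x\bigr)\ge-\tfrac{D+1}2 .
\]
Integrating and rearranging, we get $1-(1-x)^D\le Dx/(1+(D-1)x/2)$. With
$\kappa:=(D-1)/(2D)$, this yields
$\kappa y_{h+1}\le m\kappa y_h/(1+m\kappa y_h)$.

Let $\bar y_h$ be the probability \eqref{ruin} with all $\lambda_i=m$. It
satisfies $\bar y_0=1$ and $\bar y_{h+1}=m\bar y_h/(1+m\bar y_h)$. By induction
$\kappa y_h\le\bar y_h$, which gives \eqref{yup}.

Finally, $y_{h+1}\ge1-e^{-my_h}$, and $(1-e^{-x})^{-1}\le1/x+1/2+x/12$ for
$x>0$. Together with \eqref{yup}, this gives
\[
\frac{m^{h+1}}{y_{h+1}}\le\frac{m^h}{y_h}
+m^{h+1}\Bigl(\frac12+\frac1{3(h+1)}\Bigr),
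\]
and \eqref{ylow} follows by summation.
\end{proof}

Thus the tail of the height is close to geometric. If $\xi,\xi'$ are independent
and geometric with $\PP(\xi\ge i)=\PP(\xi'\ge i)=\rho^i$ for $i\ge0$, then
conditioning on $\xi$ gives
\begin{equation}\label{twogeo}
\PP(\xi+\xi'\ge g)=\rho^g\bigl(1+g(1-\rho)\bigr).
\end{equation}

In a search tree, many arcs carry the same label. We pass to independent arcs
by a convex version of a standard comparison, cf.\ \cite{McD}.

\begin{lemma}\label{Lsplit}
Consider finitely many arcs $x$, labelled by $k$-sets $e(x)$. Let $\mathcal A$
be a finite family of sets of arcs, none of which contains a label twice. Let
$J_x$ be independent indicators with mean $p$, and put
\[
Y:=\sum_{A\in\mathcal A}\prod_{x\in A}I_{e(x)},\qquad
\widetilde Y:=\sum_{A\in\mathcal A}\prod_{x\in A}J_x .
\]
Then $\E\psi(\widetilde Y)\le\E\psi(Y)$ for every convex $\psi$ on $[0,\infty)$.
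In particular, $\PP(Y>0)\le\PP(\widetilde Y>0)$.
\end{lemma}

\begin{proof}
Replace the variables $J_x$ by $I_e$ for one label $e$ at a time. Given all other
variables, the sum is $\beta_0+\sum_x\beta_xJ_x$ before the replacement and
$\beta_0+\beta I_e$ after it. Here $x$ runs over the arcs labelled $e$, all
$\beta_x\ge0$, and $\beta=\sum_x\beta_x$. If $\beta>0$, convexity gives
\[
\psi\Bigl(\beta_0+\sum_x\beta_xJ_x\Bigr)
\le\sum_x\frac{\beta_x}{\beta}\,\psi(\beta_0+\beta J_x),
\]
and we take expectations. For the last claim, take $\psi(y)=(1-y)^+$.
\end{proof}

\subsection{The critical depth}
By \eqref{nu}, uniformly for $si\le(1-\gamma)n$,
\begin{gather}
1/n\le\log m_i-\log m_{i+1}\le C/n,\label{second}\\
\log\nu_i=j\log n+n\Phi(si/n)+O(1),\label{lognu}
\end{gather}
where
\begin{equation}\label{Phi}
\Phi(\theta):=\frac1s\int_0^\theta\log\bigl(c(1-x)^s\bigr)\,\mathrm dx
=\frac\theta s\log c-\theta-(1-\theta)\log(1-\theta).
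\end{equation}
The lower bound in \eqref{second} holds whenever $m_{i+1}>0$, and \eqref{lognu}
holds for all $i$ with an error $O(\log n)$. The function $\Phi$ is strictly
concave, with its maximum at $\theta_0:=(1-c^{-1/s})^+$. Since $c<e^s$, we have
$\Phi(1)<0$. Let $\theta_1$ be the largest zero of $\Phi$ in $[0,1)$; thus
$\theta_1=0$ for $c\le1$.

As a guide to what follows, fix $c>1$ and take $\lambda_i=m_{k+i}$ in
Lemma~\ref{Lchain}. The chain has positive drift only up to depth about
$\theta_0n/s$. Nevertheless, \eqref{ruin} stays bounded below up to depth about
$\theta_1n/s$, and $\theta_1\sim2\theta_0$ as $c\searrow1$.

The precise centring and scale are
\begin{equation}\label{lstar}
\ell_*:=\max\{i:\nu_i(1-m_i)^3\ge1\},\qquad \delta:=1-m_{\ell_*}.
\end{equation}

\begin{lemma}\label{Lloc}
The number $\ell_*$ is well defined, and $s\ell_*\le(1-\gamma)n$. Moreover,
\begin{equation}\label{loc}
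1\le\nu_{\ell_*}\delta^3\le(1-\delta)^{-1}\le C,\qquad
\delta\ell_*\ge\gamma\log n,\qquad \delta^2n\ge\gamma\log n .
\end{equation}
If $c\to1$, then $\ell_*=o(n)$ and $\delta\to0$.
\end{lemma}

\begin{proof}
Let $i_1$ be the first index with $m_i\le1-n^{-1/2}$. By \eqref{second}, only
$O(n^{1/2})$ earlier indices have $m_i<1$, so $\nu_{i_1}\ge\gamma n^j$. Since
$j\ge2$, the index $i_1$ belongs to the set in \eqref{lstar}. Hence $\ell_*$
exists and $\delta\ge n^{-1/2}$.

As $\nu_{\ell_*}\ge1$, \eqref{lognu} gives $s\ell_*\le(\theta_1+o(1))n$. This
proves $s\ell_*\le(1-\gamma)n$, hence $1-\delta\ge\gamma$, and also the last
sentence of the lemma. The maximality of $\ell_*$ gives
$\nu_{\ell_*}(1-\delta)\delta^3<1$. In particular $\nu_{\ell_*}\le Cn^{3/2}$, and
so, by \eqref{second},
\[
\frac13\log n\le\log\frac{\nu_0}{\nu_{\ell_*}}
=\sum_{i<\ell_*}\log\frac1{m_i}\le C\delta\ell_*-\frac{\ell_*^2}{2n}.
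\]
Thus $C\delta\ge(\log n)/(3\ell_*)+\ell_*/(2n)$, which gives the last two
inequalities in \eqref{loc}.
\end{proof}

In Sections \ref{Sdepth} and \ref{Sgumbel} we consider integers
$\ell=\ell_*+O(1/\delta)$. The constants $C$ and $\gamma$ will not depend on the
constant in this $O(1/\delta)$. Let $\omega:=(\log n)^{1/4}$, and choose an
integer $g=\omega/\delta+O(1)$ such that
\[
t:=\ell-3g\quad\text{is odd}.
\]
By \eqref{loc}, we have $g=o(\ell)$, $g/n=o(\delta)$ and $g^2/n\to0$. Hence
\eqref{second} gives
\begin{equation}\label{flat}
1-m_t\sim1-m_\ell\sim\delta,\qquad \mu_t\,m_t^{3g}\sim\mu_\ell,\qquad
\nu_\ell\sim\nu_{\ell_*}(1-\delta)^{\ell-\ell_*}.
\end{equation}
From now on, $m$ and $y_h$ refer to Lemma~\ref{Ltree} with $D=D_t$, so $m=m_t$.
Since $m^g\to0$, \eqref{yup} gives
\begin{equation}\label{yg}
y_h\le(2+o(1))\,\delta m^h\qquad\text{uniformly for }h\ge g.
\end{equation}

\subsection{Clumps of paths}
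Paths that differ only near their ends should be counted once. We achieve this
by assigning a trunk to each path and searching from both ends of the trunk.

\begin{lemma}\label{Lupper}
Let $\ell=\ell_*+O(1/\delta)$. Then
\[
\PP(L\ge\ell)\le(4+o(1))\mu_\ell\delta^3,\qquad
\PP(L<\ell)\ge\exp\bigl(-(4+o(1))\mu_\ell\delta^3\bigr).
\]
\end{lemma}

\begin{proof}
Give the $k$-sets independent uniform marks in $[0,1]$, independent of $\cH$.
For a path $P=(e_1,\dots,e_\ell)$, consider the subpaths
$(e_{g+i+1},\dots,e_{g+i+t})$ with $0\le i\le g$. The \emph{trunk} of $P$ is the
one whose middle edge has the smallest mark. It does not depend on the
orientation of $P$. For a path $T$ of length $t$, let $\mathcal B_T$ be the event
that $T$ is the trunk of some path of length $\ell$ in $\cH$. Then
$\{L\ge\ell\}=\bigcup_T\mathcal B_T$.

Orient $T$, and let $\zeta$ be the mark of its middle edge. Let $G$ and $G'$ be
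the numbers of consecutive edges of $T$ with marks above $\zeta$, immediately to
the left and to the right of the middle edge. If $T$ is the trunk of $P$, with
index $i$, then $G\ge i$ and $G'\ge g-i$. Furthermore, $P$ extends $T$ by $g+i$
edges to the left and by $g+(g-i)$ edges to the right.

Condition on the marks and on $T\subseteq\cH$. Apply Lemma~\ref{Lsplit} to the
pairs of branches, in the two search trees of $T$, that form a path with trunk
$T$. Then embed each search tree in a complete $D_t$-ary tree. This gives
\[
\PP(\mathcal B_T)\le p^t\,\PP(\xi\ge0,\ \xi'\ge0,\ \xi+\xi'\ge g),
\]
where $\xi:=\min(\gU-g,G)$ and $\xi':=\min(\gU'-g,G')$. Here $\gU,\gU'$ are the
heights of two independent trees as in Lemma~\ref{Ltree}.

Given $\zeta$, the variables $\xi$ and $\xi'$ are independent. For $i\ge0$, each
is at least $i$ with probability at most
$y_{g+i}(1-\zeta)^i\le y_g(m(1-\zeta))^i$. By stochastic domination and
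\eqref{twogeo},
\begin{align*}
\PP(\mathcal B_T)&\le p^ty_g^2m^g\int_0^1(1-\zeta)^g
\bigl(1+g(1-m)+g\zeta\bigr)\,\mathrm d\zeta\\
&\le p^ty_g^2m^g\,(1-m+2/g).
\end{align*}
Hence $\sum_T\PP(\mathcal B_T)\le(4+o(1))\mu_\ell\delta^3$ by \eqref{flat} and
\eqref{yg}. This proves the first claim.

Given the marks, the events $\mathcal B_T$ are increasing and have probability
at most $p$. Harris's inequality and then Jensen's inequality give
$\PP(L<\ell)\ge\exp\bigl(-(1-p)^{-1}\sum_T\PP(\mathcal B_T)\bigr)$, which proves
the second claim.
\end{proof}

\subsection{Overlapping paths}
For a set $F$ of $k$-sets, let $\pi(F)$ be the probability that a uniformly
random path of length $\ell$ in the complete hypergraph contains $F$. Fix a path
$P$ of length $\ell$. A \emph{run} of $F\subseteq P$ is a maximal set of
consecutive edges of $P$ that lie in $F$. Let $S_1(f)$ be the sum of
$\pi(F)p^{-f}$ over the sets $F\subseteq P$ with $f$ edges and one run. Let
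$S_2(f)$ be the same sum over the sets with at least two runs.

\begin{lemma}\label{Lover}
Let $\ell=\ell_*+O(1/\delta)$. For $1\le f\le\ell$,
\[
S_1(f)\le C\,U(f),\qquad S_2(f)\le C(\ell/n)^{1/2}\,U(f),
\]
where
\begin{equation}\label{U}
U(f):=\frac{\ell^2}{n^j}e^{-f\ell/(16n)}
+\frac{(\ell-f+1)^2}{\nu_\ell}e^{-\gamma\delta(\ell-f)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $N:=\ell-f+1$. Let $F\subseteq P$ have $f$ edges, $r$ runs and $u$ connected
components. The \emph{span} of a component is the subpath of $P$ from its first
to its last edge; it has the same vertices as the component. The spans have at
least $f+r-u$ edges in total, so
\begin{equation}\label{vF}
sf+ju+(r-u)\le v(F)\le sf+jr .
\end{equation}
The probability $\pi(F)$ equals the number of embeddings of $F$ in $P$, divided
by $(n)_{v(F)}$. We count the embeddings in two steps.

First we choose the images of the edges. Two successive edges of a component
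intersect, so by \eqref{meet} an embedding preserves the distance between their
indices. The direction cannot change along a component, since otherwise the
first and last of three successive edges would get too large an intersection.
Hence each component is translated or reflected. The images of the spans are
disjoint and non-adjacent. This leaves at most $2^uu!\binom Nu\le(2N)^u$ choices.

Given the images of the edges, the embedding is determined up to permutations of
twins of $F$. If $e_{i-q},\dots,e_{i+1}\in F$, then $A_i$ and $B_i$ (if non-empty)
are classes of twins, and together they contribute a factor $w$. The number of
such $i$ lies between $f-(q+1)r$ and $f$. By \eqref{vF}, only $O(r)$ vertices
remain, and they lie in classes of size at most $k$. So there are at most
$C^rw^f$ choices in this step.

Since $v(F)\le(1-\gamma)n$, it follows from \eqref{p}, \eqref{nu} and \eqref{vF}
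that
\begin{equation}\label{piF}
\pi(F)p^{-f}\le C^rN^u\,\nu_f^{-1}\,n^{-j(u-1)-(r-u)} .
\end{equation}
The number of sets $F$ with given $f,r,u$ is at most
$\binom{f-1}{r-1}k^{r-1}\binom Nu$. Indeed, we choose the lengths of the runs;
then, for each gap, either its size (less than $k$) or that it separates two
components; and finally the positions of the spans. As $(r-1)!\ge(u-1)!\,(r-u)!$
and $j\ge2$, these sets contribute at most
\begin{equation}\label{fru}
\frac{CN^2}{\nu_f}\cdot\frac{(CfN^2/n^2)^{u-1}}{((u-1)!)^2}
\cdot\frac{(Cf/n)^{r-u}}{(r-u)!}.
\end{equation}

Let $\tau:=f(\ell-f)/n$. Using $\sum_ix^i/(i!)^2\le e^{2\sqrt x}$, the sum over
$(r,u)\ne(1,1)$ of the product of the last two factors in \eqref{fru} is at most
\[
e^{C\sqrt fN/n+Cf/n}-1\le e^{C(\ell/n)^{1/2}(1+\sqrt\tau)}-1
\le C(\ell/n)^{1/2}e^{\tau/4}.
\]
It remains to show that $N^2e^{\tau/4}/\nu_f\le CU(f)$.

Let $\Delta:=\ell^{-1}\log(\nu_0/\nu_\ell)$, which is positive because
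$\nu_\ell=O(n^{3/2})$. By \eqref{second}, the sequence $\log\nu_i+i^2/(2n)$ is
concave. Hence $\log\nu_f\ge\log\nu_0-\Delta f+\tau/2$, and
\begin{equation}\label{twoforms}
\frac{e^{\tau/4}}{\nu_f}\le\frac1{\nu_0}e^{-f((\ell-f)/(4n)-\Delta)}
=\frac1{\nu_\ell}e^{-(\ell-f)(\Delta+f/(4n))}.
\end{equation}
If $f<\ell/2$ and $\Delta<\ell/(16n)$, the middle expression gives the first term
of \eqref{U}. Otherwise $\Delta+f/(4n)\ge\gamma(\Delta+\ell/n)$. Now $\Delta$ is
the average of $\log(1/m_i)$ over $i<\ell$, so $\Delta\ge1-m_\ell-C\ell/n$ by
\eqref{second}. Thus $\Delta+\ell/n\ge\gamma\delta$ by \eqref{flat}, and the last
expression in \eqref{twoforms} gives the second term of \eqref{U}.
\end{proof}

\subsection{Main result for the longest path}

\begin{theorem}\label{Tmain}
Let $2\le j<k$, and let $c=c(n)$ stay in a compact subset of $(0,e^s)$. Then, with
$\ell_*$ and $\delta$ given by \eqref{lstar},
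\[
L=\ell_*+\Op(1/\delta).
\]
In particular, $L=(1+\op(1))\ell_*$.
\end{theorem}

\begin{proof}
The second claim follows from the first and \eqref{loc}. Fix $x>0$.
Lemma~\ref{Lupper}, \eqref{loc} and \eqref{flat} give
$\PP(L\ge\ell_*+x/\delta)\le Ce^{-x}$.

For the lower bound, let $\ell:=\lfloor\ell_*-x/\delta\rfloor$ and
$W:=X_\ell/\mu_\ell$. We show that $\limsup_n\PP(W=0)$ tends to $0$ as
$x\to\infty$. If $P'$ is a uniformly random path of length $\ell$, then
\begin{equation}\label{EW2}
\E W^2=\E p^{-|P\cap P'|}=\sum_{F\subseteq P}\pi(F)(p^{-1}-1)^{|F|}.
\end{equation}
By \eqref{flat}, $\nu_\ell\delta^3\ge e^x/2$. Summing \eqref{U}, we obtain for
every $M\ge0$
\begin{equation}\label{tail}
\sum_{f>M}\bigl(S_1(f)+S_2(f)\bigr)\le\frac{Cn^{2-j}}{M+1}+Ce^{-x}.
\end{equation}
If $j\ge3$, the case $M=0$ gives $\Var W\le Ce^{-x}+o(1)$, and Chebyshev's
inequality finishes the proof.

Now let $j=2$, and fix $M\ge1$. Constants in $O(\cdot)$ may depend on $M$. Let
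$R$ range over the paths of lengths $1,\dots,M$ in the complete hypergraph, and
define
\[
\chi_R:=\prod_{e\in R}(I_e/p-1),\qquad \Xi:=\sum_R\pi(R)\chi_R .
\]
By \eqref{piF}, $\pi(R)=O(n^{-1}p^{|R|})$. The $\chi_R$ are centred and
orthogonal, so by symmetry
\[
\sigma_n^2:=\Var\Xi=\sum_R\pi(R)^2(p^{-1}-1)^{|R|}
=\sum_{R\subseteq P}\pi(R)(p^{-1}-1)^{|R|}.
\]
By \eqref{tail}, $\sigma_n^2\le C$, with $C$ independent of $M$ and $x$. Pass to a
subsequence along which $\PP(W=0)$ tends to its upper limit and
$\sigma_n^2\to\sigma^2$.

\smallskip\noindent\emph{Step 1: the second moment.}
In \eqref{EW2}, consider the sets $F$ with $|F|\le M$. By \eqref{fru}, those with
$r>u$ contribute $O(1/n)$. The others have vertex-disjoint runs $R_1,\dots,R_r$.
An embedding is determined by its restrictions to the runs, so
$\pi(F)\le(1+o(1))\prod_i\pi(R_i)$. Using $1+y\le e^y$ and \eqref{tail}, we get
\begin{equation}\label{sharp}
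\E W^2\le e^{\sigma^2}+C(M^{-1}+e^{-x})+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: $\Xi$ converges in distribution to
$N(0,\sigma^2)$.}
The joint cumulant of $\chi_{R_1},\dots,\chi_{R_h}$ vanishes unless the $R_i$ are
connected through common edges. If their union has $f$ edges, the cumulant is
$O\bigl(p^f\prod_ip^{-|R_i|}\bigr)$. The edges of such a union can be ordered so
that each after the first meets an earlier one in at least two vertices. The
union thus has at most $sf+2$ vertices, and there are $O(n^{sf+2})$ such tuples.
Hence the $h$th cumulant of $\Xi$ is $O(n^{2-h})$, which tends to $0$ for
$h\ge3$.

\smallskip\noindent\emph{Step 3: given $P\subseteq\cH$, the limit is
$N(\sigma^2,\sigma^2)$.}
We have
\begin{equation}\label{near}
\sum_{R:\,R\cap P\ne\emptyset}p^{|R\setminus P|}=O(n).
\end{equation}
Indeed, build $R$ outwards from an edge of $P$. Each further edge either lies in
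$P$, with $O(1)$ choices, or has $O(n^s)$ choices and weight $p$. Therefore,
without conditioning, the terms of $\Xi$ with $R\cap P\ne\emptyset$ have total
variance $O(1/n)$. The remaining terms are not affected by the conditioning.

After conditioning, the terms with $R\subseteq P$ sum to $\sigma_n^2$. Each other
term with $R\cap P\neq\emptyset$ is $\chi_{R\setminus P}$ times a coefficient
$O(n^{-1}p^{|R\setminus P|})$. A given non-empty set $R\setminus P$ arises from
$O(1)$ paths $R$, because $R$ is connected and $P$ has bounded degrees. By
orthogonality and \eqref{near}, the sum of these terms has mean $0$ and variance
$O(1/n)$. The claim now follows from Step 2.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $V:=e^{\mathcal N-\sigma^2/2}$ with $\mathcal N\sim N(0,\sigma^2)$, so
$\E V^2=e^{\sigma^2}$. For $K>1$, let $V_n:=\min(e^{\Xi-\sigma^2/2},K)$. By
symmetry and Step 3,
\[
\E[WV_n]=\E[V_n\mid P\subseteq\cH]\to\E[V\min(V,K)].
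\]
Expanding the square and using \eqref{sharp} and Step 2, we find
\[
\limsup_n\E(W-V_n)^2\le\E\bigl[((V-K)^+)^2\bigr]+C(M^{-1}+e^{-x}).
\]
For $0<\eta<1$ we have $\PP(W=0)\le\PP(V_n\le\eta)+\eta^{-2}\E(W-V_n)^2$. Letting
$n\to\infty$ and then $K\to\infty$ gives
\[
\limsup_n\PP(W=0)\le\PP(V\le\eta)+C\eta^{-2}(M^{-1}+e^{-x}).
\]
Take $M=\lceil e^x\rceil$ and $\eta=e^{-x/3}$. Since $\sigma^2\le C$, the right
side tends to $0$ as $x\to\infty$.
\end{proof}

\begin{corollary}\label{Cfixed}
Fix $c\in(0,e^s)$ with $c\ne1$. Let $\theta_1$ be the largest zero of \eqref{Phi}
in $[0,1)$, and let $\varrho:=-\log\bigl(c(1-\theta_1)^s\bigr)>0$. Then
\[
L=\frac{\theta_1}{s}\,n+\frac j\varrho\log n+\Op(1).
\]
\end{corollary}

\begin{proof}
By \eqref{lognu} and \eqref{loc}, $n\Phi(s\ell_*/n)$ is negative and $O(\log n)$.
Hence $s\ell_*/n\to\theta_1$ and $\delta\to1-e^{-\varrho}$. So
$\log\nu_{\ell_*}=O(1)$. Expand $\Phi$ at $\theta_1$, where
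$s\Phi'(\theta_1)=-\varrho$, and apply Theorem~\ref{Tmain}.
\end{proof}

Since $\theta_1\to1$ as $c\nearrow e^s$, monotonicity gives $L=(1+\op(1))n/s$ for
all $c\ge e^s$.

\begin{corollary}\label{Cwindow}
Let $c=1+\eps$, where $\eps\to0$ may have either sign, and put
$\lambda_n:=\eps\sqrt{n/\log n}$.
\begin{enumerate}
\item[(i)] If $\lambda_n\to+\infty$, then $\delta\sim\eps$ and
$L=(2+\op(1))\,\eps n/s^2$.
\item[(ii)] If $\lambda_n\to\lambda\in\mathbb R$, then
$\delta\sim\sqrt{\lambda^2+(2j-3)s^2}\,\sqrt{(\log n)/n}$ and
\[
L=\frac{\lambda+\sqrt{\lambda^2+(2j-3)s^2}+\op(1)}{s^2}\,\sqrt{n\log n}.
\]
\item[(iii)] If $\lambda_n\to-\infty$, then $\delta\sim|\eps|$ and
$L=(1+\op(1))\,|\eps|^{-1}\log(|\eps|^3n^j)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\ell_*\to\infty$ and $\ell_*=o(n)$. Hence \eqref{nu} and \eqref{loc}
give
\begin{gather*}
\delta=(1+o(1))s^2\ell_*/n-(1+o(1))\eps,\\
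(1+o(1))\frac{s^2\ell_*^2}{2n}-(1+o(1))\eps\ell_*=\log(n^j\delta^3)+o(1).
\end{gather*}
Moreover, $\frac12\log n\le\log(n^j\delta^3)\le j\log n$.

In case (i), the second equation forces $\ell_*\ge\gamma\eps n$, so its right
side is negligible. In case (iii), it forces $\ell_*=O(|\eps|^{-1}\log n)$, so
$\ell_*/n=o(|\eps|)$ and its first term is negligible. In case (ii), it gives
$\ell_*=O(\sqrt{n\log n})$, so $\delta=n^{-1/2+o(1)}$ and its right side is
$(j-\frac32+o(1))\log n$. In each case we solve for $\ell_*$ and then for
$\delta$, and apply Theorem~\ref{Tmain}.
\end{proof}

\section{The limit law near the threshold}\label{Sgumbel}

In this section $c\to1$, and thus $\ell_*=o(n)$ and $\delta\to0$. The comparison
with the geometric search is then asymptotically exact, because \eqref{ylow}
complements \eqref{yg} with
\begin{equation}\label{ygl}
y_h\ge(2-o(1))\,\delta m^h\qquad\text{uniformly for }h\ge0 .
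\end{equation}
We use this to show that the constant $4$ in Lemma~\ref{Lupper} is correct.

Take two independent trees as in Lemma~\ref{Ltree}, with $D=D_t$. Let $Z_h$ and
$Z_h'$ be their numbers of open branches from the root to depth $h$, and define
\[
\widetilde Y:=\sum_{h=g}^{2g}Z_hZ'_{3g-h}.
\]
This models the number of ways to complete a trunk to a path of length $\ell$.

\begin{lemma}\label{Lclump}
Fix $0<\eta<1$ and let $\alpha:=\eta^8\delta^{-3}$. Then
\[
\E\frac{\widetilde Y}{\widetilde Y+\alpha}\ge(4-C\eta-o(1))\,g\delta^3m^{3g}.
\]
\end{lemma}

\begin{proof}
Let $\gU,\gU'$ be the heights of the two trees, and put
$b:=\lceil\eta/\delta\rceil=o(g)$. Call $h\in[g,2g]$ \emph{deep} if $\gU\ge h+b$
and $\gU'\ge3g-h+b$. There are at least $2b$ deep indices if $\gU-g-3b$ and
$\gU'-g-3b$ are non-negative with sum at least $g$. By \eqref{ygl}, stochastic
domination and \eqref{twogeo}, this has probability at least
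\[
(4-o(1))\,\delta^2m^{2g+6b}\cdot m^gg(1-m)=(4e^{-6\eta}-o(1))\,g\delta^3m^{3g}.
\]

Call a deep index $h$ \emph{poor} if $\min(Z_h,Z'_{3g-h})<\eta^2b$. A union bound
over the nodes at depth $h$, together with \eqref{yup}, gives
\[
\PP(\gU\ge h+b,\ Z_h<\eta^2b)\le y_h\cdot\eta^2b\,y_b\le4\eta^2y_h .
\]
So $h$ is poor with probability at most
$8\eta^2y_hy_{3g-h}\le C\eta^2\delta^2m^{3g}$, by \eqref{yg}. By Markov's
inequality, there are at least $b$ poor indices with probability at most
$C\eta g\delta^3m^{3g}$.

If at least $b$ indices are deep and not poor, then
$\widetilde Y\ge\eta^4b^3\ge\alpha/\eta$, and hence
$\widetilde Y/(\widetilde Y+\alpha)\ge1-\eta$. The lemma follows.
\end{proof}

\begin{theorem}\label{Tgumbel}
Let $2\le j<k$ and $c\to1$. Then, for every real $x$,
\[
\PP\bigl(\delta(L-\ell_*)<x\bigr)\to\exp\Bigl(-\frac4z\,e^{-x}\Bigr),
\]
with $z$ given by \eqref{z}. For $j=k-1$ the limit is $\exp(-2e^{-x})$.
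\end{theorem}

\begin{proof}
Let $\ell:=\lceil\ell_*+x/\delta\rceil$. By \eqref{loc} and \eqref{flat},
$\mu_\ell\delta^3\to e^{-x}/z$. In view of Lemma~\ref{Lupper}, it suffices to
show that
\begin{equation}\label{goal}
\PP(X_\ell=0)\le\exp\bigl(-(4-o(1))\mu_\ell\delta^3\bigr).
\end{equation}

Fix an oriented path $P$ of length $\ell$, and write $\E_P$ for expectation given
$P\subseteq\cH$. Let $Y$ count the paths of length $\ell$ in $\cH$ that share an
edge with $P$. We use the following form of Janson's inequality \cite{J90}:
\begin{equation}\label{janson}
\PP(X_\ell=0)\le\exp\bigl(-\mu_\ell\E_P[1/Y]\bigr).
\end{equation}
To verify it, let $\Psi(v):=\E e^{-vX_\ell}$. Symmetry and Harris's inequality
give
\[
-\Psi'(v)=\mu_\ell\E_Pe^{-vX_\ell}
\ge\mu_\ell\E_P[e^{-vY}]\,\E e^{-v(X_\ell-Y)}
\ge\mu_\ell\E_P[e^{-vY}]\,\Psi(v).
\]
Divide by $\Psi(v)$ and integrate over $v>0$.

Let $g':=\lceil\sqrt\omega/\delta\rceil$. Call a path $P'$ of length $\ell$
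\emph{close} if $P\cap P'$ is a single run with at least $\ell-g'$ edges. Let
$Y_0$ count the close paths in $\cH$. By Lemma~\ref{Lover},
\[
\E_P(Y-Y_0)\le\mu_\ell\Bigl(\sum_{1\le f<\ell-g'}S_1(f)+\sum_{f\ge1}S_2(f)\Bigr)
=o(\delta^{-3}),
\]
because $\ell=o(n)$, $\delta g'\to\infty$, and $\nu_\ell$ is of order
$\delta^{-3}$. Let $\eta$ and $\alpha$ be as in Lemma~\ref{Lclump}. Considering
the cases $Y-Y_0\le\alpha$ and $Y-Y_0>\alpha$, we see that
$1/Y\ge1/(Y_0+\alpha)-(Y-Y_0)/\alpha^2$. Therefore
\begin{equation}\label{Q}
\E_P[1/Y]\ge Q-o(\delta^3),\qquad Q:=\E_P\frac1{Y_0+\alpha}.
\end{equation}

Let $g+g'\le i\le2g-g'$, and let $T$ be $P$ without its first $i$ and its last
$3g-i$ edges. Every close path $P'$ contains $T$ and extends it by $h$ edges to
the left, for some $h\in[i-g',i+g']\subseteq[g,2g]$. Thus $P'$ corresponds to a
pair of branches, of lengths $h$ and $3g-h$, in the two search trees of $T$.
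Since $P\cap P'$ is a single run, an arc of these branches has its label in $P$
only if it lies on one of the two branches that form $P$.

Apply Lemma~\ref{Lsplit} to the remaining arcs, with $\psi(y)=1/(y+\alpha)$, and
embed the search trees in complete $D_t$-ary trees. We find that $Q$ is at least
the expectation of $1/(\widetilde Y+\alpha)$, conditioned on two given branches
of lengths $i$ and $3g-i$ being open. By the symmetry of the complete trees, this
says that
\[
Q\ge m^{-3g}\,\E\frac{Z_iZ'_{3g-i}}{\widetilde Y+\alpha}.
\]
For the other $2g'$ values of $i\in[g,2g]$, the right side is at most $1/\alpha$.
Summing over $i$ gives
\[
(g+1)Q+\frac{2g'}\alpha\ge m^{-3g}\,\E\frac{\widetilde Y}{\widetilde Y+\alpha}.
\]
As $g'=o(g)$, Lemma~\ref{Lclump} yields $Q\ge(4-C\eta-o(1))\delta^3$. Since $\eta$
is arbitrary, \eqref{janson} and \eqref{Q} prove \eqref{goal}.
\end{proof}

\section{The longest cycle}\label{Scycle}

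A \emph{$j$-tight cycle} of length $\ell$ has $s\ell$ cyclically ordered
vertices, and its edges are defined as for a path, with indices modulo $s\ell$.
Let $L^\circ$ be the length of the longest one in $\cH$. A cycle has no ends to
search from, so no correction for clumps is needed.

\begin{theorem}\label{Tcycle}
Let $2\le j<k$ and fix $c\in(1,e^s)$. With $\theta_1$ and $\varrho$ as in
Corollary~\ref{Cfixed},
\[
L^\circ=\frac{\theta_1}{s}\,n-\frac1\varrho\log n+\Op(1).
\]
\end{theorem}

\begin{proof}
A long cycle has $2\ell w^\ell$ automorphisms. The expected number of cycles of
length $\ell$ is therefore $\mu^\circ_\ell=(n)_{s\ell}(c/n^s)^\ell/(2\ell)$. Let
$\ell^\circ:=\theta_1n/s-\varrho^{-1}\log n$. By \eqref{lognu},
$\mu^\circ_\ell$ is within constant factors of $e^{-\varrho(\ell-\ell^\circ)}$ for
$|\ell-\ell^\circ|\le\log n$. Furthermore,
$\mu^\circ_{\ell+1}/\mu^\circ_\ell\le e^{-\varrho}+o(1)$ for $\ell\ge\ell^\circ$.
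The upper bound follows by summing first moments.

For the lower bound, fix $x>0$ and let $\ell:=\lfloor\ell^\circ-x/\varrho\rfloor$.
Then $\mu^\circ_\ell\ge\gamma e^x$ and $\nu_\ell\ge\gamma n^{j+1}$. Let $P$ be a
cycle of length $\ell$, and define $\pi(F)$ using a uniformly random cycle. We
bound the sum of $\pi(F)p^{-|F|}$ over the sets $F\subseteq P$ with $|F|>M$.
There are two kinds of sets.

Suppose first that every two cyclically successive edges of $F$ intersect, so
that $F$ goes all the way round $P$. As in Lemma~\ref{Lover}, an embedding then
acts on the edges by a rotation or a reflection. With $f=|F|$, there are at most
$\ell-f$ gaps, so there are at most $2\ell C^{\ell-f}w^f$ embeddings. Hence
$\pi(F)p^{-f}\le(Cp)^{\ell-f}/\mu_\ell^\circ$. These sets contribute at most
$(1+Cp)^\ell/\mu^\circ_\ell\le Ce^{-x}$ in total.

Every other non-empty $F$ has $u\ge1$ components, each spanned by a path. We
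repeat the count in Lemma~\ref{Lover}, placing one component first. This replaces
$(2N)^u$ by $2\ell(2N)^{u-1}$ and $\binom Nu$ by $\ell\binom N{u-1}$. Thus
\eqref{fru} holds with its leading $N^2$ replaced by $\ell^2$, and the sets with
$f$ edges contribute at most $C\ell^2e^{\tau/4}/\nu_f$. By concavity,
\[
\nu_f\ge\nu_0^{1-f/\ell}\nu_\ell^{f/\ell}e^{\tau/2}
\ge\gamma n^{j+f/\ell}e^{\tau/2}.
\]
So the contribution is at most $Cn^{2-j}e^{-\gamma f}$ for $f<\ell/2$, and at
most $Cn^{-1/2}e^{-\gamma(\ell-f)}$ for $f\ge\ell/2$.

Together, these bounds give the analogue of \eqref{tail}. The rest of the proof
of Theorem~\ref{Tmain} uses only \eqref{tail}, the bounds \eqref{piF} and
\eqref{fru} for bounded $f$, symmetry, and the fact that $P$ has $O(n)$ edges and
bounded degrees. It therefore applies to the number of cycles of length $\ell$,
and proves the lower bound.
\end{proof}

\section{Searches that use each edge once, and other cases}\label{Slast}

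Our lower bounds rely on paths that share edges with many others, and they give
no efficient algorithm. A DFS that lengthens its path only by $k$-sets it has
never tested before cannot attain them.

To see this, fix $c>1$, and let $i_0=\theta_0n/s+O(1)$ be the first index with
$m_i\le1$. Each test succeeds with conditional probability $p$. Suppose that a
successful test brings the path to length $i_0$. The expected number of its
extensions of length $i_0+h$ that the search goes on to find is at most
\[
m_{i_0}\cdots m_{i_0+h-1}\le e^{-h(h-1)/(2n)},
\]
by \eqref{second}. There are at most $n^k$ tests. Hence, with high probability,
the search never exceeds length $\theta_0n/s+O(\sqrt{n\log n})$. The constant in
\cite{Cooley} is thus optimal for such searches, while the true constant is
$\theta_1/s$. We do not know whether any polynomial-time algorithm can improve on
$\theta_0/s$.

The assumption $j\ge2$ is essential in Lemmas \ref{Lloc} and \ref{Lover}, and we
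make no claim about loose paths, where $j=1$. For fixed $c\ne1$ we have proved
that the fluctuations of $L$ are bounded, but we have not identified their
distribution.

\begin{thebibliography}{99}

\bibitem{Agresti}
A. Agresti, Bounds on the extinction time distribution of a branching process.
\emph{Adv. Appl. Probab.} \textbf{6} (1974).

\bibitem{Chin}
B. Chin, Exact threshold and limiting distribution for non-linear Hamilton
cycles. Preprint, 2024.

\bibitem{Cooley}
O. Cooley, Paths, cycles and sprinkling in random hypergraphs. Preprint, 2021.

\bibitem{CG}
O. Cooley, F. Garbe, E. K. Hng, M. Kang, N. Sanhueza-Matamala and J. Zalla,
Longest paths in random hypergraphs.
\emph{SIAM J. Discrete Math.} \textbf{35} (2021).

\bibitem{DF}
A. Dudek and A. Frieze, Tight Hamilton cycles in random uniform hypergraphs.
\emph{Random Structures Algorithms} \textbf{42} (2013).

\bibitem{Harris}
T. E. Harris, First passage and recurrence distributions.
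\emph{Trans. Amer. Math. Soc.} \textbf{73} (1952).

\bibitem{JJ}
P. Jacquet and S. Janson, Depth-First Search performance in a random digraph with
geometric outdegree distribution. arXiv:2212.14865, 2022.

\bibitem{J90}
S. Janson, Poisson approximation for large deviations.
\emph{Random Structures Algorithms} \textbf{1} (1990).

\bibitem{J94}
S. Janson, The numbers of spanning trees, Hamilton cycles and perfect matchings
in a random graph. \emph{Combin. Probab. Comput.} \textbf{3} (1994).

\bibitem{JLR}
S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}. Wiley, 2000.

\bibitem{Luczak}
T. {\L}uczak, Random trees and random graphs.
\emph{Random Structures Algorithms} \textbf{13} (1998).

\bibitem{McD}
C. McDiarmid, General percolation and random graphs.
\emph{Adv. Appl. Probab.} \textbf{13} (1981).

\bibitem{NS}
B. Narayanan and M. Schacht, Sharp thresholds for nonlinear Hamiltonian cycles in
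hypergraphs. \emph{Random Structures Algorithms} \textbf{57} (2020).

\bibitem{RW}
R. W. Robinson and N. C. Wormald, Almost all cubic graphs are Hamiltonian.
\emph{Random Structures Algorithms} \textbf{3} (1992).

\end{thebibliography}

\end{document}
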